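\documentclass{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbf{Z}}
\newcommand\R{\mathbf{R}}
\newcommand\E{\mathbf{E}}
\newcommand\D{\mathcal{D}}
\newcommand\Sys{\mathcal{S}}
\newcommand\Cl{\mathcal{C}}
\newcommand\Pri{\mathcal{P}}
\newcommand\eps{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Polynomial progressions in the primes]{A short proof that the primes contain polynomial progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tao and Ziegler: if $P_1,\ldots,P_k\in\Z[m]$ vanish at $0$ and $\eps>0$, then every set of primes of positive relative upper density contains infinitely many progressions $x+P_1(m),\ldots,x+P_k(m)$ with $1\le m\le x^\eps$. The only deep input is the Bergelson--Leibman theorem. There are two main simplifications. A $W$-trick with a very large modulus makes any bounded number of distinct shifts of the sieve majorant asymptotically independent, which removes both the bad primes and the averaged Gowers norms. Secondly, a uniform function stays uniform when multiplied by a truncated dual function, which removes the need for either a correlation condition or densification.
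\end{abstract}

\maketitle

\section{Introduction}

Szemer\'edi's theorem \cite{sz} says that a set of integers of positive upper density contains arithmetic progressions of every length. Bergelson and Leibman \cite{bl} showed that such a set also contains a progression $x+P_1(m),\ldots,x+P_k(m)$ with $m>0$, for any integer polynomials $P_i$ without constant term. Green and Tao \cite{gt} transferred Szemer\'edi's theorem to dense subsets of the set $\Pri$ of primes, and Tao and Ziegler then did the same for the Bergelson--Leibman theorem. The purpose of this paper is to give a simpler proof of this last result. We write $[N]:=\{n\in\Z:1\le n\le N\}$.

\begin{theorem}[Tao--Ziegler {\cite[Theorem 1.3]{tz}}]\label{main}
Let $A\subset\Pri$ satisfy $\limsup_{N\to\infty}|A\cap[N]|/|\Pri\cap[N]|>0$. Let $P_1,\ldots,P_k\in\Z[m]$ vanish at $0$, and let $\eps>0$. Then there are infinitely many pairs of positive integers $x,m$ with $m\le x^\eps$ and $x+P_1(m),\ldots,x+P_k(m)\in A$.
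\end{theorem}

\begin{remark}
Integer-valued polynomials with rational coefficients are covered too, since one can replace $m$ by a fixed multiple of $m$.
\end{remark}

We keep the strategy of \cite{gt,tz}. One majorizes a normalized indicator function $f$ of $A$ by a sieve weight $\nu$. A \emph{generalized von Neumann theorem} shows that the count of progressions is controlled by a local Gowers norm. A \emph{structure theorem} approximates $f$ in that norm by a bounded function, to which the Bergelson--Leibman theorem applies.

In \cite{tz} this requires a polynomial forms condition and an intricate polynomial correlation condition on $\nu$. The simplest earlier proof that we know is the later one of Tao and Ziegler \cite{narrow}, refined in \cite{patterns}; Lott, Magyar, Petridis and Pintz \cite{lmpp} present it in a multidimensional setting. It replaces the correlation condition by the densification method of Conlon, Fox and Zhao \cite{cfz}, and it imports the generalized von Neumann theorem and the basic sieve estimate from \cite{tz}. Our proof differs from it in three ways.

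\emph{One pseudorandomness condition.} We restrict to a residue class modulo the product $W$ of the primes up to $w$, where $w$ is not slowly growing but almost as large as $\log N$. Then $W$ is still $N^{o(1)}$, while a non-zero integer of size $N^{O(1)}$ has only $o(w)$ prime factors above $w$, too few to affect a singular series. As a result, the mean of $\nu(x+h_1)\cdots\nu(x+h_J)$ is $1+o(1)$ for \emph{all} distinct shifts $|h_i|\le\sqrt N$. There are no bad primes to average away, and no varieties over finite fields. We prove this estimate with a finite expansion in Ramanujan sums, without Fourier integrals or the zeta function.

\emph{No averaged norms.} Since the estimate holds for individual shifts, each shift produced while linearizing the polynomials can be fixed at once by the pigeonhole principle. The PET induction therefore involves only polynomials in one variable, and ends in an ordinary Gowers norm along a single progression. One van der Corput lemma handles both the non-linear and the linear stage.

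\emph{Two dual functions at a time.} The structure theorem needs $\nu-1$ to be orthogonal to products of arbitrarily many dual functions, although only boundedly many factors of $\nu$ can be controlled. This is the difficulty that the correlation condition and densification address. We observe that if $F$ is uniform and $|F|\le\nu$, then the product of $F$ with one truncated dual function has the same two properties (Proposition \ref{ideal}). The proof involves only two dual functions, and the statement can be iterated any number of times.

Many of the ingredients are borrowed. PET induction is due to Bergelson \cite{pet}. Its weighted form with inactive polynomials, the final removal of the weights, and the change of variables in Lemma \ref{two} are adapted from \cite[\S\S5--6]{tz}, which builds on \cite{gt}. Dual functions are truncated by a second moment estimate in \cite{cfz,narrow}, and products of two of them occur in the densification arguments of \cite{narrow,dk}. For bounded functions, Proposition \ref{ideal} reflects the familiar fact that the uniform functions are those orthogonal to a factor \cite{hk,concat}. The duality argument in Section \ref{struct-sec} is that of Gowers \cite{gowers} and of Reingold, Trevisan, Tulsiani and Vadhan \cite{rttv}. The expansion of Selberg's majorant belongs to the theory of the enveloping sieve \cite{rr,restriction}. Large moduli $W$ were used by Helfgott and de Roton \cite{hr}, and Grimmelt and Ter\"av\"ainen \cite{grt} take $w$ to be a small power of $\log N$ to obtain linear forms estimates that are uniform in the coefficients.

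All the steps just listed are proved below. We quote only the Bergelson--Leibman theorem (Theorem \ref{bl-finite}) and textbook facts: the estimates of Chebyshev and Mertens, the Cauchy--Schwarz--Gowers inequality, and the minimax and Weierstrass approximation theorems.

\begin{remark}
The large modulus has a cost, since we only see progressions with $W\mid m$. We therefore do not recover the later polylogarithmic bound on $m$ from \cite{narrow}, or the lower bound of the expected order for the number of progressions noted in \cite[Remark 2.4]{tz}. We also mention that the bounds announced in \cite{openai} would give arithmetic progressions in dense sets of primes from density alone. We know of no comparable bounds for general polynomial progressions.
\end{remark}

\section{Notation and preliminary reductions}\label{notation-sec}

Fix $A$, $P_1,\ldots,P_k$ and $\eps$ as in Theorem \ref{main}. We may assume that the $P_i$ are distinct, so that their differences are non-constant. Let $d\ge1$ be an upper bound for their degrees. We fix two more constants: an integer $J$, sufficiently large in terms of $k,d$, and a real number $0<\eta<\eps/2$, sufficiently small in terms of $k,d$.

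By Chebyshev's estimate, $|A\cap[N']|\gg N'/\log N'$ along some sequence $N'\to\infty$. All asymptotic notation refers to this sequence, and $N'$ is always assumed large. Objects may depend on $N'$ unless they are called \emph{fixed}, and implied constants may depend on fixed objects. Note that an $o(1)$ bound which holds for every $N'$-dependent choice from some family holds uniformly over the family, since we may make a nearly worst choice for each $N'$.

Set
$$ w:=\frac{\log N'}{\sqrt{\log\log N'}},\qquad W:=\prod_{p\le w}p,\qquad N:=\lceil 2N'/W\rceil,\qquad M:=N^\eta, $$
where $p$ always denotes a prime. Chebyshev's estimate gives $\log W\asymp w$, so that
$$ W=N^{o(1)},\qquad \log N=W^{o(1)},\qquad 2^{o(w)}=W^{o(1)}. $$
The reason for this choice of $w$ is that
\begin{equation}\label{few}
|\{p>w:p\mid n\}|\le\frac{\log|n|}{\log w}=o(w)\qquad\text{whenever } 0<|n|\le N^{O(1)}.
\end{equation}

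Discard the elements of $A\cap[N']$ up to $W(\sqrt N+1)$. Those that remain are coprime to $W$, so by the pigeonhole principle there is $0<b<W$ coprime to $W$ such that
\begin{equation}\label{adense}
A':=\{x\in\Z:\sqrt N<x\le N/2,\ Wx+b\in A\}\quad\text{has size}\quad\gg\frac{W}{\phi(W)}\frac{N}{\log N}.
\end{equation}

Let $X:=\Z/N\Z$, which we identify with $[N]$. For $u:X\to\R$ we write $\int_Xu:=\E_{x\in X}u(x)$ for the mean of $u$, and $T^hu(x):=u(x+h)$. The polynomials $Q_i(m):=P_i(Wm)/W$ have integer coefficients, and we define
$$ \Lambda(u_1,\ldots,u_k):=\E_{m\in[M]}\int_X\prod_{i=1}^kT^{Q_i(m)}u_i. $$

It is enough to prove that
\begin{equation}\label{goal}
\Lambda(1_{A'},\ldots,1_{A'})>0.
\end{equation}
Indeed, \eqref{goal} gives $x\in[N]$ and $m\in[M]$ with each $x+Q_i(m)$ congruent modulo $N$ to an element of $A'$. As $\eta$ is small, $|Q_i(m)|\le N^{1/3}$. Hence the congruences are equalities, and $x\ge\sqrt N/2$. Put $x':=Wx+b$ and $m':=Wm$. Then $x'+P_i(m')\in A$ for all $i$, while $x'\ge\sqrt N\to\infty$ and $m'\le N^{\eta+o(1)}\le(x')^\eps$.

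\section{The three components of the proof}

\subsection{The dense case}

The first component is a standard consequence of the Bergelson--Leibman theorem. We derive it in Appendix \ref{uniform-sec}.

\begin{theorem}[Uniform polynomial Szemer\'edi theorem]\label{dense}
If $g:X\to[0,1]$ and $\int_Xg\gg1$, then $\Lambda(g,\ldots,g)\gg1$.
\end{theorem}

\subsection{Pseudorandom measures}

Our notion of pseudorandomness does not mention polynomials.

\begin{definition}[Pseudorandom measure]
A function $\nu:X\to\R$ is a \emph{pseudorandom measure} if $\frac12\le\nu\le W^{o(1)}$ and
\begin{equation}\label{indep}
\int_XT^{h_1}\nu\cdots T^{h_j}\nu=1+o(1)
\end{equation}
uniformly for $j\le J$ and distinct integers $h_1,\ldots,h_j\in[-\sqrt N,\sqrt N]$.
\end{definition}

The upper bound on $\nu$ will be used in only one way. A product of $O(1)$ functions, each dominated by a shift of $\nu$, has size at most $W^{o(1)}$. When averaging such a product we may therefore ignore an event of probability $O(1/W)$, or alter the distribution by $O(1/W)$ in total variation, at a cost of $o(1)$. We call such events and alterations \emph{negligible}.

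\begin{lemma}[Polynomial forms]\label{forms}
Let $\nu$ be a pseudorandom measure. Let $y$ be a tuple of $O(1)$ independent random integers, none of which takes any value with probability greater than $1/W$. Let $\Sys$ be a set of at most $J/2$ integer polynomials in $y$ of degree $O(1)$, with $|Q(y)|\le\sqrt N$ always for $Q\in\Sys$. Put
$$ U:=\prod_{Q\in\Sys\text{ constant}}T^Q\nu,\qquad V:=\E_y\prod_{Q\in\Sys\text{ non-constant}}T^{Q(y)}\nu. $$
Then
$$ \textup{(i)}\quad\E_y\int_X\prod_{Q\in\Sys}T^{Q(y)}\nu=1+o(1),\qquad\textup{(ii)}\quad\int_XU(V-1)^2=o(1). $$
\end{lemma}

\begin{proof}
A non-zero polynomial of degree $O(1)$ vanishes at $y$ with probability $O(1/W)$, by induction on the number of variables. Thus the integers $Q(y)$ are distinct outside a negligible event, and (i) follows from \eqref{indep}, even for sets of up to $J$ polynomials. Writing $V^2$ as an average over two independent copies of $y$, we deduce that $\int_XUV^j=1+o(1)$ for $j=0,1,2$. This gives (ii).
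\end{proof}

\subsection{Transference and the majorant}

The other two components are as follows. Together they imply \eqref{goal}, and hence Theorem \ref{main}.

\begin{theorem}[Relative polynomial Szemer\'edi theorem]\label{relative}
If $\nu$ is a pseudorandom measure, $0\le f\le\nu$ and $\int_Xf\gg1$, then $\Lambda(f,\ldots,f)\gg1$.
\end{theorem}

\begin{theorem}[Existence of a majorant]\label{major}
There are a pseudorandom measure $\nu$ and a function $f$ supported on $A'$ with $0\le f\le\nu$ and $\int_Xf\gg1$.
\end{theorem}

We prove Theorem \ref{relative} in Sections \ref{outline-sec}--\ref{struct-sec}, where $\nu$ denotes an arbitrary pseudorandom measure. Theorem \ref{major} is proved in Section \ref{sieve-sec}, independently of those sections.

\section{Outline of the transference argument}\label{outline-sec}

\subsection{Local Gowers norms}

We write $y\sim L$ when $y$ is the difference of two independent uniform elements of $[L]$, or a vector of independent such differences. Let $s\ge1$ be a fixed integer, to be supplied by Theorem \ref{gvn}. For a positive integer $q$, define
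$$ \|u\|_{q,L}^{2^s}:=\E_{y\sim L}\int_X\prod_{\omega\in\{0,1\}^s}T^{q\,\omega\cdot y}u, $$
where $y\in\Z^s$. The right-hand side is non-negative, and we have the Cauchy--Schwarz--Gowers inequality
\begin{equation}\label{gcs}
\Big|\E_{y\sim L}\int_X\prod_{\omega\in\{0,1\}^s}T^{q\,\omega\cdot y}u_\omega\Big|\le\prod_{\omega\in\{0,1\}^s}\|u_\omega\|_{q,L}.
\end{equation}
To see this, write $y_j=n_j^{(1)}-n_j^{(0)}$ and translate $x$ so that $u_\omega$ is evaluated at $x+q\sum_jn_j^{(\omega_j)}$. Then apply Cauchy--Schwarz once for each $j$, as in \cite[Appendix B]{linear}. Taking $u_\omega=1$ for $\omega\ne0$ gives
\begin{equation}\label{mean}
\Big|\int_Xu\Big|\le\|u\|_{q,L}.
\end{equation}

\subsection{The two main steps}

\begin{theorem}[Generalized von Neumann theorem]\label{gvn}
There are positive integers $s,C$, depending only on $k,d$, with the following property. Put
$$ \|u\|:=\max_{q\in[W^C]}\|u\|_{q,\sqrt M}. $$
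If $|u_1|,\ldots,|u_k|\le\nu$ and $\|u_i\|=o(1)$ for some $i$, then $\Lambda(u_1,\ldots,u_k)=o(1)$.
\end{theorem}

\begin{theorem}[Structure theorem]\label{struct}
If $0\le f\le\nu$, then there is $g:X\to[0,1]$ with $\int_Xg\ge\int_Xf-o(1)$ and $\|f-g\|=o(1)$.
\end{theorem}

\subsection{Proof of Theorem \ref{relative}}

Take $g$ from Theorem \ref{struct}. The difference $\Lambda(f,\ldots,f)-\Lambda(g,\ldots,g)$ is a sum of $k$ terms $\Lambda(g,\ldots,g,f-g,f,\ldots,f)$. Each of $f$, $g$ and $f-g$ is at most $2\nu$ in magnitude, so Theorem \ref{gvn}, applied to the halves of these functions, shows that each term is $o(1)$. Finally $\Lambda(g,\ldots,g)\gg1$ by Theorem \ref{dense}. \qed

\section{Proof of the generalized von Neumann theorem}

In this section \emph{bounded} means bounded in terms of $k$ and $d$ alone. All constant polynomials, including $0$, have degree $0$.

\begin{definition}[Polynomial system]
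A \emph{system} is a finite set $\Sys\subset\Z[m]$ of polynomials of degree at most $d$, in which each $Q$ carries a function $u_Q$ with $|u_Q|\le\nu$ and is labelled \emph{active} or \emph{inactive}. We require $u_Q=\nu$ when $Q$ is inactive. The \emph{average} of the system is
$$ \Lambda(\Sys):=\E_{m\in[M]}\int_X\prod_{Q\in\Sys}T^{Q(m)}u_Q, $$
and its \emph{core} is the product of the functions $T^Qu_Q$ over the constant $Q\in\Sys$.
\end{definition}

We shall perform a bounded number of operations on a system. Each at most doubles its cardinality and uses a shift of size at most $M$. Thus every system below has bounded cardinality, and every polynomial has coefficients at most a bounded power of $M$. Since $J$ is large and $\eta$ is small, Lemma \ref{forms} always applies, and the lemmas below are understood to concern such systems. In particular $|\Lambda(\Sys)|\le1+o(1)$.

\subsection{The van der Corput step}

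Choose a non-constant polynomial $Q_*$ of degree at most $d$, called the \emph{pivot}. Let $\Sys_0$ be the set of $Q\in\Sys$ with $Q-Q_*$ constant, and let $\Sys_1:=\Sys\setminus\Sys_0$. For $h\in\Z$, the \emph{twin} of $Q\in\Sys_1$ is
$$ Q^h(m):=(Q-Q_*)(m-h)+Q_*(m). $$
Distinct polynomials have distinct twins, and
\begin{equation}\label{drop}
\deg(Q^h-Q)<\deg(Q-Q_*).
\end{equation}
Call $h$ \emph{good} if no twin lies in $\Sys$, and $Q^h$ is non-constant whenever $\deg(Q-Q_*)\ge2$. The translates of a non-constant polynomial are distinct, and in degree at least $2$ they are distinct modulo constants. Hence all but boundedly many $h$ are good.

For good $h$ we form a new system $\Sys^h$ from $\Sys$ as follows.
\begin{itemize}
\item Each $Q\in\Sys_0$ becomes inactive, and its function is replaced by $\nu$.
\item Each $Q\in\Sys_1$ is kept, and its twin is added with the same function and label.
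\end{itemize}
By \eqref{drop} and goodness, a twin $Q^h$ is constant exactly when $Q$ is constant and $\deg Q_*=1$. If $Q_*=am$, the twin of a constant $Q$ is $Q+ah$. So if $\Sys$ has core $F$, then
\begin{equation}\label{core}
\text{the core of }\Sys^h\text{ is }\begin{cases}F&\text{if }\deg Q_*\ge2,\\ F\,T^{ah}F&\text{if }Q_*=am.\end{cases}
\end{equation}

\begin{example}
Let $\Sys=\{0,m,m^2\}$ with every polynomial active, and take $Q_*=m^2$. Then $m^2$ becomes inactive, and the active polynomials of $\Sys^h$ are $0$, $m$, $2hm-h^2$ and $(2h+1)m-h-h^2$.
\end{example}

\begin{lemma}[Weighted van der Corput inequality]\label{vdc}
Let $W\le L\le\sqrt M$, and let $r$ be an integer with $0<|r|\le W^{O(1)}$. For any pivot,
$$ |\Lambda(\Sys)|^2\le\E_{y\sim L}1_{ry\text{ good}}\,\Lambda(\Sys^{ry})+o(1). $$
\end{lemma}

\begin{proof}
Put $U:=\prod_{Q\in\Sys_0}T^{Q-Q_*}\nu$ and $V_m:=\prod_{Q\in\Sys_1}T^{(Q-Q_*)(m)}u_Q$. Translating $x$ by $-Q_*(m)$ gives $|\Lambda(\Sys)|\le\int_XU|\E_{m\in[M]}V_m|$. A shift of $m$ by $O(|r|L)$ is negligible, so
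$$ |\Lambda(\Sys)|\le\E_{m\in[M]}\int_XU\,|\E_{n\in[L]}V_{m+rn}|+o(1). $$
Apply Cauchy--Schwarz, using $\int_XU=1+o(1)$. Expanding the square and shifting $m$ again, we obtain
$$ |\Lambda(\Sys)|^2\le(1+o(1))\,\E_{y\sim L}\E_{m\in[M]}\int_XUV_mV_{m-ry}+o(1). $$
The event that $ry$ is not good is negligible. When $ry$ is good, translating $x$ back by $Q_*(m)$ identifies the average over $m$ and $x$ with $\Lambda(\Sys^{ry})$. This is $O(1)$, so the factor $1+o(1)$ can be dropped.
\end{proof}

\subsection{PET induction}

An \emph{$e$-class} is a coset in $\Z[m]$ of the group of polynomials of degree at most $e$. A class is \emph{occupied} if it contains an active polynomial. A \emph{move} replaces $\Sys$ by $\Sys^h$, where we choose an active non-constant pivot and $h$ may be any good shift.

Suppose that the pivot lies in an $e$-class $\Cl$ with $e\ge1$. By \eqref{drop}, the twin of a polynomial outside $\Cl$ lies outside $\Cl$, and the twin of a polynomial $Q\in\Cl$ lies in the $(e-1)$-class of $Q$. Consequently:
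\begin{equation}\label{stay}
\text{an unoccupied $(e-1)$-class inside $\Cl$ remains unoccupied.}
\end{equation}

\begin{lemma}[Vacating a class]\label{vacate}
Let $\Cl$ be an $e$-class that does not contain $0$ and has at most $n$ active members. Then $\Cl$ can be made unoccupied by moves with pivots in $\Cl$. The number of moves is at most a function of $e$ and $n$, whichever good shifts are used.
\end{lemma}

\begin{proof}
If $e=0$, one move suffices. If $e\ge1$, at most $n$ of the $(e-1)$-classes inside $\Cl$ are occupied. Vacate these one after another by induction on $e$. By \eqref{stay}, none is reoccupied and no new one appears. Each move at most doubles the number of active members of $\Cl$, so each of these rounds has length bounded in terms of $e$ and $n$.
\end{proof}

We now prove Theorem \ref{gvn}. Begin with the system $\{Q_j-Q_i:j\in[k]\}$, in which every polynomial is active and $Q_j-Q_i$ carries $u_j$. Its average is $\Lambda(u_1,\ldots,u_k)$, its core is $u_i$, and its coefficients are at most $W^d$ in magnitude.

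For $e=d,d-1,\ldots,2$ in turn we do the following. At the start of the stage all active polynomials have degree at most $e$. Use Lemma \ref{vacate} to vacate each occupied $(e-1)$-class other than that of $0$. By \eqref{drop} and \eqref{stay}, all active polynomials then have degree at most $e-1$. In each move we use Lemma \ref{vdc}, with $r=1$ and $L=W$, to select one good shift $|h|\le W$ such that $|\Lambda(\Sys)|^2\le|\Lambda(\Sys^h)|+o(1)$.

After a bounded number $t$ of moves we reach a system $\Sys'$ whose active polynomials have degree at most $1$, with
\begin{equation}\label{linearized}
|\Lambda(u_1,\ldots,u_k)|^{2^t}\le|\Lambda(\Sys')|+o(1).
\end{equation}
Its coefficients are at most a bounded power of $W$. Every pivot had degree at least $2$, so by \eqref{core} the core is still $u_i$.

\subsection{The linear stage}

Let $a_1,\ldots,a_s$ list the non-zero slopes of the active polynomials of $\Sys'$. We pad the list with $1$'s so that $s\ge1$ depends only on $k,d$. Then $q:=|a_1\cdots a_s|\le W^C$ for some $C$ depending only on $k,d$.

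For $j=1,\ldots,s$, apply Lemma \ref{vdc} with pivot $a_jm$, with $r=q/a_j$, and with $L=\sqrt M$. This time we retain the averaging variable $y_j$. The $j$th step deactivates every linear polynomial of slope $a_j$, and it creates no new active slope by \eqref{drop}. By \eqref{core} it changes the core $F$ to $F\,T^{qy_j}F$. Using Cauchy--Schwarz in the earlier variables between steps, we get
$$ |\Lambda(\Sys')|^{2^s}\le\E_{y\sim\sqrt M}1_{\text{all shifts good}}\,\Lambda(\Sys_y)+o(1), $$
where $\Sys_y$ has core $F_y:=\prod_{\omega\in\{0,1\}^s}T^{q\,\omega\cdot y}u_i$ and all its non-constant polynomials are inactive.

Let $U,V$ be the functions that Lemma \ref{forms} attaches to $\Sys_y$, the random variable being $m\in[M]$. Then $\Lambda(\Sys_y)=\int_XF_yV$ and $|F_y|\le U$. Hence
$$ \Big|\Lambda(\Sys_y)-\int_XF_y\Big|^2\le\int_XU\cdot\int_XU(V-1)^2=o(1). $$
The event that some shift is not good is negligible, and so
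$$ |\Lambda(\Sys')|^{2^s}\le\E_{y\sim\sqrt M}\int_XF_y+o(1)=\|u_i\|_{q,\sqrt M}^{2^s}+o(1). $$
Together with \eqref{linearized}, this proves Theorem \ref{gvn}. \qed

\section{Dual functions}

From now on $s$ and $C$ are as in Theorem \ref{gvn}, and we may assume that $J\ge2^{s+2}$. Call a pair $(q,L)$ \emph{admissible} if $q\le W^{O(1)}$ is a positive integer and $L=N^c$ for some fixed $0<c\le1/4$.

\begin{definition}[Uniform function]
A function $F:X\to\R$ is \emph{uniform} if $|F|\le\nu$ and $\|F\|_{q,L}=o(1)$ for every admissible pair $(q,L)$.
\end{definition}

The function $\nu-1$ is uniform. Indeed $|\nu-1|\le\nu$ because $\nu\ge\frac12$, and expanding the product and applying Lemma \ref{forms}(i) gives
$$ \|\nu-1\|_{q,L}^{2^s}=\sum_{\Omega\subset\{0,1\}^s}(-1)^{|\Omega|}(1+o(1))=o(1). $$

\begin{definition}[Dual function]
Let $(q,L)$ be admissible and $|u|\le\nu$. The associated \emph{dual function} is
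$$ \D_{q,L}u:=\E_{y\sim L}\prod_{\omega\in\{0,1\}^s\setminus\{0\}}T^{q\,\omega\cdot y}u, $$
so that $\|u\|_{q,L}^{2^s}=\int_Xu\,\D_{q,L}u$. The \emph{truncation} of a dual function $D$ is $\widetilde D:=\max(-1,\min(1,D))$.
\end{definition}

If $D=\D_{q,L}u$, then $|D|\le\D_{q,L}\nu$, and so $|D-\widetilde D|\le|\D_{q,L}\nu-1|$. Lemma \ref{forms}(ii), applied to the polynomials $q\,\omega\cdot y$, therefore gives
\begin{equation}\label{trunc}
\int_X\nu\,(D-\widetilde D)^2=o(1),\qquad\text{and hence}\qquad\int_X\nu D^2=O(1).
\end{equation}

\begin{lemma}[Two dual functions]\label{two}
If $F$ is uniform and $D,D'$ are dual functions, then $\int_XFDD'=o(1)$.
\end{lemma}

\begin{proof}
Write $D=\D_{q,L}u$ and $D'=\D_{q',L'}u'$, with averaging variables $y\sim L$ and $y'\sim L'$. Put $L'':=\min(L,L')^{1/2}$, so that $(qq',L'')$ is admissible. For any integer vector $z\in[-L'',L'']^s$, replacing $(y,y')$ by $(y+q'z,y'+qz)$ is a negligible alteration. Averaging over $z\sim L''$, we find that
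$$ \int_XFDD'=\E_{y,y'}\E_{z\sim L''}\int_X\prod_{\omega\in\{0,1\}^s}T^{qq'\omega\cdot z}v_\omega+o(1), $$
where $v_0:=F$ and $v_\omega:=T^{q\,\omega\cdot y}u\;T^{q'\omega\cdot y'}u'$ for $\omega\ne0$.

Outside a negligible event, $q\,\omega\cdot y\ne q'\omega\cdot y'$ for all $\omega\ne0$. For such $y,y'$, each $v_\omega$ with $\omega\ne0$ is dominated by a product of two distinct shifts of $\nu$. Lemma \ref{forms}(i), applied to $2^{s+1}$ distinct polynomials in $z$, gives $\|v_\omega\|_{qq',L''}\le1+o(1)$. By \eqref{gcs}, the average over $z$ and $x$ is at most $(1+o(1))\|F\|_{qq',L''}=o(1)$ in magnitude.
\end{proof}

The next statement is the key to the structure theorem.

\begin{proposition}[Multiplication preserves uniformity]\label{ideal}
If $F$ is uniform and $D$ is a dual function, then $F\widetilde D$ is uniform.
\end{proposition}

\begin{proof}
We have $|F\widetilde D|\le\nu$. Thus for any admissible $(q',L')$, the function $D':=\D_{q',L'}(F\widetilde D)$ is again a dual function, and
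$$ \|F\widetilde D\|_{q',L'}^{2^s}=\int_XF\widetilde DD'=\int_XFDD'+\int_XF(\widetilde D-D)D'. $$
The first term on the right is $o(1)$ by Lemma \ref{two}. The second is $o(1)$ by Cauchy--Schwarz and \eqref{trunc}.
\end{proof}

\begin{corollary}[Orthogonality to products]\label{orth}
For any fixed $K\ge0$ and any dual functions $D_1,\ldots,D_K$, we have $\int_X(\nu-1)\widetilde D_1\cdots\widetilde D_K=o(1)$.
\end{corollary}

\begin{proof}
The integrand is uniform, by $K$ applications of Proposition \ref{ideal} starting from $\nu-1$. Now use \eqref{mean}.
\end{proof}

\begin{remark}
Each application of Proposition \ref{ideal} calls on a larger step $q$ and a shorter length $L$, but on the same order $s$. This is why $J$ need not grow with $K$.
\end{remark}

\section{Proof of the structure theorem}\label{struct-sec}

Let $\Psi\subset[-1,1]^X$ be the convex hull of the constant function $1$ and the truncations of all $\D_{q,\sqrt M}u$ with $q\in[W^C]$ and $|u|\le\nu$. This is a compact convex set. If $\psi\in\Psi$, then $\psi^K$ is a convex combination of products of at most $K$ of these truncations. So for each fixed $K\ge0$, Corollary \ref{orth} gives $\int_X(\nu-1)\psi^K=o(1)$ uniformly in $\psi\in\Psi$.

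By the Weierstrass theorem, $t_+:=\max(t,0)$ can be approximated on $[-1,1]$ to any fixed accuracy by a fixed polynomial. Since $\int_X|\nu-1|=O(1)$, it follows that
$$ \max_{\psi\in\Psi}\Big|\int_X(\nu-1)\psi_+\Big|=o(1). $$
The minimax theorem and the bounds $0\le f\le\nu$ now give
$$ \min_{g\in[0,1]^X}\max_{\psi\in\Psi}\int_X(f-g)\psi=\max_{\psi\in\Psi}\int_X(f\psi-\psi_+)\le\max_{\psi\in\Psi}\int_X(\nu-1)\psi_+=o(1). $$
Let $g$ attain the minimum. The choice $\psi=1$ shows that $\int_Xg\ge\int_Xf-o(1)$. Next put $u:=(f-g)/2$, so that $|u|\le\nu$. Let $q\in[W^C]$ maximize $\|u\|_{q,\sqrt M}$, and let $D:=\D_{q,\sqrt M}u$. By \eqref{trunc} and the choice $\psi=\widetilde D$,
$$ \|u\|^{2^s}=\int_XuD=\frac12\int_X(f-g)\widetilde D+o(1)\le o(1). $$
This proves Theorem \ref{struct}, and with it Theorem \ref{relative}. \qed

\section{A pseudorandom majorant for the primes}\label{sieve-sec}

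\subsection{Construction}

We now prove Theorem \ref{major}. Let $R:=N^{1/(7J)}$. For a prime $w<p\le R$ and $x\in\Z$, set
$$ \rho_p(x):=\begin{cases}-1&\text{if }p\mid Wx+b,\\ 1/(p-1)&\text{otherwise.}\end{cases} $$
This function has period $p$ and mean zero. In this section the letters $r,a,t$, with or without subscripts, denote squarefree positive integers all of whose prime factors lie in $(w,R]$. Put $\rho_r:=\prod_{p\mid r}\rho_p$, which is a normalized Ramanujan sum. Selberg's majorant is
$$ \beta:=\frac1G\Big(\sum_{r\le R}\rho_r\Big)^2,\qquad\text{where}\qquad G:=\sum_{r\le R}\frac1{\phi(r)}. $$
On $X=[N]$ we define
$$ \nu:=\frac{1+\beta}2,\qquad f:=\frac G2\,1_{A'}. $$

If $x\in A'$, then $Wx+b$ is a prime exceeding $R$. Hence $\rho_r(x)=1/\phi(r)$ for all $r$, and $\beta(x)=G$. Thus $0\le f\le\nu$.

For squarefree $n$, the number $1/\phi(n)$ is the sum of the reciprocals of the positive integers having the same prime factors as $n$. Therefore
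$$ \frac W{\phi(W)}G=\sum_{e\mid W}\sum_{r\le R}\frac1{\phi(er)}\ge\sum_{\substack{n\le R\\ \text{squarefree}}}\frac1{\phi(n)}\ge\sum_{n\le R}\frac1n\ge\log R, $$
and \eqref{adense} gives $\int_Xf\gg1$.

For $|x|\le2N$ the integer $Wx+b$ is non-zero, so \eqref{few}, Mertens' estimate and the bound $G\ge1$ give
\begin{equation}\label{pointwise}
\beta(x)\le\prod_{w<p\le R}(1+|\rho_p(x)|)^2\ll4^{o(w)}\log^2R=W^{o(1)}.
\end{equation}
Thus $\frac12\le\nu\le W^{o(1)}$, and only \eqref{indep} remains to be proved.

\subsection{The correlation estimate}

\begin{lemma}[Expansion of the majorant]\label{expand}
We have $\beta=\sum_{r\le R^2}\alpha_r\rho_r$ for some real numbers $\alpha_r$ with $\alpha_1=1$ and $|\alpha_r|\le\prod_{p\mid r}3$.
\end{lemma}

\begin{proof}
Checking the two values of $\rho_p$ shows that $\rho_p^2=\frac1{p-1}-\frac{p-2}{p-1}\rho_p$. Given $r_1,r_2\le R$, write $r_i=a_i\gcd(r_1,r_2)$ for $i=1,2$. Then
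$$ \rho_{r_1}\rho_{r_2}=\sum_{a_3t=\gcd(r_1,r_2)}\frac1{\phi(t)}\Big(\prod_{p\mid a_3}\frac{2-p}{p-1}\Big)\rho_{a_1a_2a_3}. $$
Sum over $r_1,r_2$, noting that $(a_1,a_2,a_3,t)$ determines $(r_1,r_2)$ and that $a_1a_2a_3\le R^2$. A given $r$ has $\prod_{p\mid r}3$ factorizations $a_1a_2a_3$, and each contributes at most $\sum_{t\le R}1/\phi(t)=G$ in magnitude to the coefficient of $\rho_r$. For $r=1$ the contribution is exactly $G$.
\end{proof}

\begin{proposition}[Correlation estimate]\label{corr}
Uniformly for $j\le J$ and distinct integers $h_1,\ldots,h_j\in[-\sqrt N,\sqrt N]$,
$$ \E_{x\in[N]}\prod_{i=1}^j\beta(x+h_i)=1+o(1). $$
\end{proposition}

\begin{proof}
Expand each factor by Lemma \ref{expand}. The function $\prod_i\rho_{r_i}(x+h_i)$ is bounded by $1$ and has period at most $R^{2J}$, so its mean over $[N]$ is within $O(R^{2J}/N)$ of its mean over a period. Since $|\alpha_r|\le r$, we have $\sum_r|\alpha_r|\le R^4$, and these errors total $O(R^{6J}/N)=o(1)$.

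By the Chinese remainder theorem, the mean over a period is $\prod_pc_p(\{i:p\mid r_i\})$, where
$$ c_p(S):=\E_{x\in\Z/p\Z}\prod_{i\in S}\rho_p(x+h_i). $$
The term $r_1=\cdots=r_j=1$ contributes $1$. All other terms together contribute at most
\begin{equation}\label{euler}
\prod_{w<p\le R}\Big(1+\sum_{\emptyset\ne S\subset[j]}3^{|S|}|c_p(S)|\Big)-1
\end{equation}
in magnitude. If $|S|=1$, then $c_p(S)=0$. If $|S|\ge2$, the product defining $c_p(S)$ is $O(p^{-2})$ except on the at most $j$ residue classes where some factor equals $-1$. Hence $c_p(S)=O(1/p)$. Suppose in addition that $p$ does not divide $\Delta:=\prod_{i<i'}(h_i-h_{i'})$. Then on each exceptional class only one factor equals $-1$, so the product is $O(1/p)$ there, and $c_p(S)=O(p^{-2})$. It follows that \eqref{euler} is at most
$$ \exp\Big(O\Big(\sum_{p>w}\frac1{p^2}+\sum_{p>w,\ p\mid\Delta}\frac1p\Big)\Big)-1. $$
As $0<|\Delta|\le N^{O(1)}$, the second sum has $o(w)$ terms by \eqref{few}, each less than $1/w$. So the whole expression is $o(1)$.
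\end{proof}

Reducing the arguments $x+h_i$ modulo $N$ affects only $O(\sqrt N)$ values of $x\in[N]$, and by \eqref{pointwise} these contribute $o(1)$. Proposition \ref{corr} therefore also holds on $X$. Multiplying out $\prod_iT^{h_i}\frac{1+\beta}2$ gives \eqref{indep}. This proves Theorem \ref{major}. \qed

\appendix

\section{The uniform polynomial Szemer\'edi theorem}\label{uniform-sec}

We use the multidimensional Bergelson--Leibman theorem in its standard finite form. (It follows from the recurrence theorem \cite[Theorem A]{bl} by applying the Furstenberg correspondence principle to a hypothetical sequence of counterexamples with $B\to\infty$.)

\begin{theorem}[Bergelson--Leibman]\label{bl-finite}
Let $\vec p_1,\ldots,\vec p_k\in\Z[n]^d$ vanish at $0$, and let $\delta>0$. There is a positive integer $B$ such that every subset of $[B]^d$ of density at least $\delta$ contains $v,v+\vec p_1(n),\ldots,v+\vec p_k(n)$ for some $v\in[B]^d$ and $n\in[B]$.
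\end{theorem}

We deduce Theorem \ref{dense} by the averaging argument of Varnavides \cite{var}. As in \cite[Appendix B]{tz}, the extra dimensions remove the dependence on $W$.

\begin{proof}[Proof of Theorem \ref{dense}]
Fix $\delta>0$ with $\int_Xg\ge4\delta$. Then $E:=\{x\in X:g(x)\ge2\delta\}$ has density at least $2\delta$. Write $P_i(n)=\sum_{j=1}^dc_{ij}n^j$, and let $B$ be given by Theorem \ref{bl-finite} for $\vec p_i(n):=(c_{i1}n,\ldots,c_{id}n^d)$. Note that $B$ is fixed. Put $I(m):=\int_X\prod_iT^{Q_i(m)}1_E$.

Given $m\ge1$, the linear map $\pi(v):=\sum_{j=1}^dv_jW^{j-1}m^j$ satisfies $\pi(\vec p_i(n))=Q_i(mn)$. The set $\{v\in[B]^d:x+\pi(v)\in E\}$ has density at least $2\delta$ on average over $x\in X$, and hence density at least $\delta$ for at least $\delta N$ values of $x$. For each such $x$ there are $v\in[B]^d$ and $n\in[B]$ with $x+\pi(v)+Q_i(mn)\in E$ for all $i$. Therefore
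$$ B^d\sum_{n\in[B]}I(mn)\ge\delta. $$
Sum this over $m\in[M/B]$. Each element of $[M]$ occurs at most $B$ times as a product $mn$, so $\sum_{m\in[M]}I(m)\ge\delta B^{-d-1}\lfloor M/B\rfloor\gg M$. Since $g\ge2\delta1_E$, we conclude that $\Lambda(g,\ldots,g)\gg1$.
\end{proof}

\end{document}
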